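\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gog}{{\mathfrak g}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gi}{{\mathfrak i}}
\newcommand{\gj}{{\mathfrak j}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\Za}{{\mathbb Z}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\gr}{gr}
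\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}
\title[Ideals of $\bB$-orbit closures of order 2]
{Ideals of definition of $\bB$-orbit closures of order 2 and their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gn$ be the space of strictly upper-triangular $n\times n$ matrices and let $\bB$ be the group of invertible upper-triangular matrices, acting on $\gn$ by conjugation. Melnikov described the closure of a $\bB$-orbit of square-zero matrices in $\gn$, as a set, by the equation $X^2=0$ and rank conditions. We prove that her equations generate a prime ideal over every field. More generally, $X^2=0$ together with arbitrary bounds on the same ranks generates a radical ideal.

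We then determine which orbital varieties of nilpotent order 2 in $\mathfrak{sl}_n(\Co)$ have a strong quantization. They are those for which the tree dual to the link pattern has at most one branch vertex. We also determine when the quantizing module can be taken simple.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\Bbbk$ be an algebraically closed field of any characteristic. Let $\gn\subset\Mat_n(\Bbbk)$ be the space of strictly upper-triangular matrices and put $\cX_2=\{u\in\gn:u^2=0\}$. The group $\bB$ of invertible upper-triangular matrices acts on $\cX_2$ by conjugation.

Let $\bS_n^2$ be the set of involutions of $\{1,\dots,n\}$, the identity included. A 2-cycle $(i,j)$ of $\sigma\in\bS_n^2$, written with $i<j$, is called an arc, and we write $(i,j)\in\sigma$. Put $N_\sigma=\sum_{(i,j)\in\sigma}e_{i,j}$, where the $e_{i,j}$ are the matrix units. The orbits $\cB_\sigma$ of the matrices $N_\sigma$ are all the $\bB$-orbits in $\cX_2$ \cite{M1}.

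For $u\in\Mat_n$ let $R_{p,q}(u)$ be the rank of the submatrix in the rows $\ge p$ and the columns $\le q$. Let $\pi_{p,q}(u)$ be the submatrix with rows and columns in $[p,q]=\{p,\dots,q\}$. For $u\in\gn$ the two submatrices have the same rank. In particular $(R_\sigma)_{p,q}:=R_{p,q}(N_\sigma)$ is the number of arcs of $\sigma$ inside $[p,q]$. Write $\tau\le\sigma$ if $R_\tau\le R_\sigma$ entrywise.

Let $X$ be the generic matrix of $\gn$. For any array $r=(r_{p,q})_{1\le p<q\le n}$ of non-negative integers put
$$\cI_r=\big\langle\text{entries of }X^2\big\rangle+\sum_{p<q}\big\langle\text{minors of order }r_{p,q}+1\text{ of }\pi_{p,q}(X)\big\rangle\subset\Bbbk[\gn],$$
and put $\cI_\sigma=\cI_{R_\sigma}$.

\subsection{}\label{1.2}
The main theorem of Melnikov \cite[3.5]{M2} says that, over $\Co$, the zero set of $\cI_\sigma$ is $\ov\cB_\sigma=\coprod_{\tau\le\sigma}\cB_\tau$. In \cite[1.8]{M2} she poses two problems: to decide whether $\cI_\sigma$ is the full ideal of $\ov\cB_\sigma$, and to construct strong quantizations of the orbital varieties in $\cX_2$. This paper settles both.

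Our main result, Theorem \ref{3.1}, is that \emph{$\cI_r$ is radical for every array $r$, and $\cI_\sigma$ is the prime ideal of $\ov\cB_\sigma$, in every characteristic.} No condition is imposed on $r$. Thus the result also covers the reducible varieties defined by rank conditions, such as $\cX_2$ and the intersections of orbit closures. The proof does not use Melnikov's theorem, which it recovers.

\subsection{}\label{1.3}
Let $\Bbbk=\Co$. An orbital variety is an irreducible component of the intersection of $\gn$ with a nilpotent conjugacy class. Following Joseph (see \cite{Jo,JM}), a highest weight module with highest weight vector $v$ is a \emph{strong quantization} of an orbital variety if $\gr\Ann_{U(\gn^-)}v$ is the ideal of its closure. The module need not be simple.

An orbital variety in $\cX_2$ is given by a diagram of non-crossing arcs and rays, and such a diagram has a dual tree (see \ref{2.4}). Theorem \ref{4.1} says that \emph{a strong quantization exists if and only if this tree has at most one vertex of degree $\ge3$.} If there is exactly one such vertex, the quantization is unique, and it is simple precisely when the vertex lies under no arc.

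\subsection{}\label{1.4}
The set-theoretic description of \cite{M2} was extended to all square-zero matrices in $\mathfrak{gl}_n$ by Rothbach \cite{Ro} and by Boos and Reineke \cite{BR}. Rothbach also showed that his equations are generically reduced. Singh \cite{Si} obtained set-theoretic equations of orbital varieties of order 2 from conormal varieties. Bender and Perrin \cite{BP} proved by Frobenius splitting that the orbit closures are normal, but this does not provide generators of their ideals. For orbital varieties of the minimal orbit, primeness was already noted in \cite[1.8]{M2}.

Strong quantizations were studied by Joseph \cite{Jo} for the minimal orbit, and were constructed by Joseph and Melnikov \cite{JM} for hypersurface orbital varieties in $\mathfrak{sl}_n$. Benlolo \cite{Be} found two orbital varieties in $\mathfrak{sl}_6$ which have only non-simple strong quantizations.

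\subsection{}\label{1.5}
We prove Theorem \ref{3.1} by the method of principal radical systems of Hochster and Eagon \cite{HE}. The difficulty is that inverting a variable produces conditions on sums of two ranks, which the ideals $\cI_r$ do not express. We observe that these conditions are invariant under two-sided multiplication by a parabolic and a Borel subgroup. We therefore enlarge the family of the $\cI_r$ by the ideals of all such invariant sets, and the enlarged family is closed under the induction.

We do not treat square-zero matrices outside $\gn$, nor orbital varieties of higher nilpotent order.

\subsection{}
Section 2 collects the facts we need on matrices, minors and trees. Section 3 contains the proof of the main theorem. Section 4 applies it to quantization. An index of notation is given at the end.

\section{\bf Preliminaries on matrices and trees}

\subsection{}\label{2.1}
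The decomposition $\cX_2=\coprod_\sigma\cB_\sigma$ of \cite{M1} (see also \cite{Ba}) holds in every characteristic. Indeed, let $u\in\cX_2$, and suppose that $u$ has the form $N_\sigma$ on a basis $f_1,\dots,f_{n-1}$ of $\Bbbk^{n-1}$ adapted to the standard flag. Since $u^2=0$, we can complete the basis by a vector $f_n$ such that $uf_n$ is a combination of the $f_i$ with $\sigma(i)=i$. If $uf_n\ne0$, replace the last $f_i$ occurring in it by $uf_n$. This puts $u$ in the required form. The orbits are distinct because $R_\sigma$ determines $\sigma$.

\subsection{}\label{2.2}
Let $S=\Bbbk[x_{a,b}]$ be the coordinate ring of $\Mat_n$. We write $\cI(\cM)$ for the radical ideal of a closed set $\cM\subset\Mat_n$ and $\cV(\gi)$ for the zero set of an ideal $\gi$.

Let $\bP_j$ be the group generated by $\bB$ and the general linear group of the coordinates $j,\dots,n$. Let $\bP_j\times\bB$ act on $\Mat_n$ by left and right multiplication. A closed subset stable under this action is called \emph{$j$-stable}. A $j$-stable set is $j'$-stable for $j'\ge j$, and its irreducible components are $j$-stable. The functions $R_{p,q}$ with $p\le j$ are invariant under $\bP_j\times\bB$.

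\begin{prop}
\begin{itemize}
\item[(i)] $\bP_j\times\bB$ has finitely many orbits on $\Mat_n$. The closure of the orbit of $y$ consists of all $u$ such that $R_{p,q}(u)\le R_{p,q}(y)$ for all $p\le j$ and all $q$.
\item[(ii)] If $\cM,\cN$ are $j$-stable, then $\cI(\cM)+\cI(\cN)=\cI(\cM\cap\cN)$.
\item[(iii)] Mark some rows and some columns of a generic rectangular matrix, and let $h\ge1$. The minors whose numbers of marked rows and of marked columns add up to at least $h$ generate a radical ideal. Its zero set is given by
$${\rm rank}(\text{marked rows})+{\rm rank}(\text{marked columns})<h.$$
\end{itemize}
\end{prop}

\begin{proof}
(i) For $\bP_n=\bB$ this is the description of matrix Schubert varieties \cite{F}. The general case follows, since a generic $y'\in\bP_jy$ has $R_{p,q}(y')=\min(R_{j,q}(y),n-p+1)$ for $p>j$.

(ii) By \cite{Ra}, scheme-theoretic intersections of unions of Schubert varieties are reduced in every characteristic. Taking the lower left block is a smooth surjection $\GL_{2n}\to\Mat_n$. Under this map the preimage of a $j$-stable set is the preimage of a union of Schubert varieties in the flag variety of $\GL_{2n}$.

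(iii) Number the marked rows and columns first. The polynomial ring is an algebra with straightening law on the poset of minors, in which $[a_1,\dots,a_s|b_1,\dots,b_s]\le[a'_1,\dots,a'_t|b'_1,\dots,b'_t]$ means that $s\ge t$ and $a_l\le a'_l$, $b_l\le b'_l$ for $l\le t$. A downward closed set of minors generates a radical ideal \cite[\S5]{BV}, and our set is downward closed.

If one of our minors is non-zero at $u$, the two ranks add up to at least $h$. Conversely, extend a basis chosen among the marked rows of $u$ to a basis chosen among all rows, and do the same for columns. The minor on these rows and columns is non-zero.
\end{proof}

In particular, marking all rows and no columns in (iii) shows that the minors of a given order generate a radical ideal.

\subsection{}\label{2.3}
Let $\cQ\subset\Bbbk[\gn]$ be generated by the entries of $X^2$. For sequences $I,J$ of equal length let $[I|J]$ be the minor of $X$ with rows $I$ and columns $J$. Sets are listed in increasing order, and juxtaposition denotes concatenation. Relations of the following kind occur in the work of Strickland \cite{St} and Weyman \cite{W} on square-zero matrices.

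\begin{lemma}
The following hold modulo $\cQ$.
\begin{itemize}
\item[(i)] $\sum_{H\subset[1,n]}z^{|H|}[IH|JH]=[I|J]$, where $z$ is an indeterminate.
\item[(ii)] Let $I,J$ be sets and $A\subset I\cap J$. Then $[I|J]$ is a signed sum of the minors with rows $(I\setminus A)\cup H$ and columns $(J\setminus A)\cup H$, where $|H|=|A|$ and $H\cap(I\cup J)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
The left side of (i) equals
$$\det\begin{pmatrix}X_{I,J}&zX_{I,*}\\ X_{*,J}&1+zX\end{pmatrix}
=\det(1+zX)\,\det\big(X-zX(1+zX)^{-1}X\big)_{I,J}=[I|J].$$

For (ii) put $I_0=I\setminus A$, $J_0=J\setminus A$ and $C=[1,n]\setminus(I_0\cup J_0)$. On the algebra $\Bbbk[t_c:c\in C]/\langle t_c^2\rangle$ define a linear map by $\Lambda(\prod_{c\in H}t_c)=[I_0H|J_0H]$, and extend it linearly in $z$. By (i), $\Lambda(g\prod_{c\in C}(1+zt_c))=\Lambda(g)$ for every $g$. With $g=\prod_{c\in A}(1-zt_c)$ this reads
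$$\Lambda\Big(\prod_{c\in C\setminus A}(1+zt_c)\Big)=\Lambda\Big(\prod_{c\in A}(1-zt_c)\Big).$$
Compare the coefficients of $z^{|A|}$.
\end{proof}

\subsection{}\label{2.4}
Draw the arcs of $\sigma$ in the upper half-plane, and draw a vertical ray from each fixed point. Call $\sigma$ \emph{planar} if this can be done without crossings. The planar involutions are those attached in \cite[4.1]{M2} to standard tableaux with at most two columns. By the proposition stated there, over $\Co$ the closures of the orbital varieties in $\cX_2$ are the $\ov\cB_\sigma$ with $\sigma$ planar. In particular, if such a $\sigma$ has $k$ arcs, then $\ov\cB_\sigma$ is an irreducible component of $\{u\in\cX_2:{\rm rank}\,u\le k\}$.

For planar $\sigma$ the arcs and rays cut the half-plane into regions. The \emph{dual tree} $\Gamma_\sigma$ has the regions as vertices and the arcs and rays as edges. A vertex of degree at least 3 is a \emph{branch vertex}. For $0\le q\le n$ let $\gamma_q$ be the region above the segment between $q$ and $q+1$. The sequence $\gamma_0,\dots,\gamma_n$ passes through all vertices and edges. Between $\gamma_p$ and $\gamma_q$ it crosses the arcs inside $[p+1,q]$ twice and every other edge at most once. Hence the distance in $\Gamma_\sigma$ is
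\begin{equation}\label{dist}
d(\gamma_p,\gamma_q)=q-p-2(R_\sigma)_{p+1,q}\qquad(0\le p<q\le n).
\end{equation}

For example, the tree of $(1,2)(3,4)\in\bS_4^2$ is a path. The tree of $(1,6)(2,3)(4,5)\in\bS_6^2$ has one branch vertex, which lies under $(1,6)$. The tree of $(2,7)(3,4)(5,6)\in\bS_8^2$ has two branch vertices.

\section{\bf Ideals of $\bB$-orbit closures in $\cX_2$}

\subsection{}\label{3.1}
This section is devoted to the following result.

\begin{theorem}
\begin{itemize}
\item[(i)] For every array $r$ of non-negative integers the ideal $\cI_r$ is radical.
\item[(ii)] For every $\sigma\in\bS_n^2$ the ideal $\cI_\sigma$ is prime. It is the ideal of definition of $\ov\cB_\sigma$, and $\ov\cB_\sigma=\coprod_{\tau\le\sigma}\cB_\tau$.
\end{itemize}
\end{theorem}

By extension of scalars, radicality and primeness then hold over every field.

Fix $r$ and put $r_{p,q}=0$ for $p\ge q$. Until the end of \ref{3.5} we replace $\cI_r$ by its preimage in $S$, and $X$ by the generic matrix of $\Mat_n$. Then $\cI_r$ is generated by the entries of $X^2$ and, for all $p,q$, the minors of order $r_{p,q}+1$ in the rows $\ge p$ and the columns $\le q$.

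\subsection{}\label{3.2}
For $0\le i<j\le n$ let $L_{i,j}$ be the space of matrices whose first $j-1$ columns are zero and whose $j$-th column is zero below row $i$. It is $j$-stable.

In this subsection and the next fix $1\le i<j\le n$ and put $x=x_{i,j}$. For $j<p\le q+1\le n+1$ put
$$\cC_{p,q}=\{u\in\Mat_n:\ R_{j,q}(u)+R_{i+1,p-1}(u)<r_{p,q}+p-j\},$$
and let $\cC$ be the intersection of these sets. It contains $0$, and it is $j$-stable because $i+1\le j$.

\begin{lemma}
$x\,\cI(\cC)\subset\cI_r+\cI(L_{i,j})$.
\end{lemma}

\begin{proof}
By Proposition \ref{2.2}(ii) it suffices to treat one $\cC_{p,q}$. Apply Proposition \ref{2.2}(iii) to the submatrix in the rows $>i$ and the columns $\le q$. It shows that $\cI(\cC_{p,q})$ is generated by the minors $[I'|J']$ of this submatrix with
$$|I'\cap[j,n]|+|J'\cap[1,p-1]|\ge r_{p,q}+p-j.$$

Compute modulo $\cI_r+\cI(L_{i,j})$. Such a minor has a zero row or column unless $I'\subset[i+1,q]$ and $J'\subset[j+1,q]$. In that case put $I=\{i\}\cup I'$ and $J=\{j\}\cup J'$. Expansion along column $j$ gives $x[I'|J']=[I|J]$. Put $F=[j,p-1]$. Since $j\in J\cap F$, we have
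\begin{equation}\label{count}
|I\cap[p,q]|+|I\cap F|+|J\cap F|-|F|>r_{p,q}.
\end{equation}

Apply Lemma \ref{2.3}(ii) to the square-zero matrix $\pi_{1,q}(X)$ with $A=I\cap J\cap F$. The term indexed by $H$ has a zero column unless $H\subset[j,q]$. As $H$ is disjoint from $I\cup J$,
$$|H\cap F|\le|F|-|I\cap F|-|J\cap F|+|A|.$$
Since $|H|=|A|$, it follows that $|H\cap[p,q]|\ge|I\cap F|+|J\cap F|-|F|$. By (\ref{count}) the term has more than $r_{p,q}$ rows $\ge p$, and all its columns are $\le q$. It vanishes by Laplace expansion along these rows.
\end{proof}

\subsection{}\label{3.3}
The conditions defining $\cC$ are also sufficient to move a matrix into the locus $x\ne0$.

\begin{lemma}
Let $\cM\subset L_{i,j}$ be $j$-stable. Assume that $R_{p,q}\le r_{p,q}$ on $\cM$ whenever $p\le j$, and that $x$ does not vanish identically on any irreducible component of $\cM$. Then every irreducible component of $Z=\cV(\cI_r)\cap\cM\cap\cC$ is of the form $\ov\cB_\tau$ with $(i,j)\in\tau$.
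\end{lemma}

\begin{proof}
The set $Z$ is a finite union of $\bB$-orbits in $\cX_2$. So each component is some $\ov\cB_\tau$ with $\cB_\tau$ open in $Z$. Put $N=N_\tau$ and suppose $(i,j)\notin\tau$.

We shall find a line $N_\ep=N+\ep Y$ in $\cX_2$ with the following property. For $\ep\ne0$ at least one of the ranks $R_{p,q}(N_\ep)$ differs from $R_{p,q}(N)$, and each rank that differs satisfies one of the conditions
\begin{itemize}
\item[(a)] $p\le i$, $q\ge j$ and $R_{p,q}(N_\ep)\le R_{i+1,q}(N)+1$;
\item[(b)] $p>j$ and $R_{p,q}(N_\ep)\le r_{p,q}$.
\end{itemize}

This gives a contradiction, as follows. A component of $\cM$ containing $N$ is the closure of the $\bP_j\times\bB$-orbit of some $y\in L_{i,j}$ with $x(y)\ne0$. For $p\le i$ and $q\ge j$ we have
$$R_{p,q}(y)\ge R_{i+1,q}(y)+1\ge R_{i+1,q}(N)+1.$$
So $N_\ep\in\cM$ by Proposition \ref{2.2}(i). The hypothesis on $\cM$ and (b) give $N_\ep\in\cV(\cI_r)$. The ranks with $i<p\le j$ are unchanged, so $N_\ep\in\cC$. Thus the line lies in $Z$ and meets the open set $\cB_\tau$ in a single point, which is impossible.

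In constructing the line we use that all right ends of arcs of $\tau$ are $\ge j$.

\smallskip\noindent{\bf Case 1: $j$ is not a left end of an arc.}
Let $a$ be the row of the non-zero entry of column $j$ of $N$, and put $a=0$ if there is none. Then $a<i$. Among the rows $a+1,\dots,i$ choose the row $a'$ whose non-zero entry lies furthest to the left, say in column $b'>j$. If all these rows are zero, put $a'=i$ and $b'=n+1$.

Take $N_\ep=N+\ep e_{a',j}$. It lies in $\cX_2$, because column $a'$ and row $j$ of $N$ are zero. The new entry occurs in the submatrix defining $R_{p,q}$ only if $p\le a'$ and $q\ge j$. It can be cleared using row $a$ if $p\le a$, and using column $b'$ if $q\ge b'$. There remain the pairs with $a<p\le a'$ and $j\le q<b'$, among which is $(a',j)$. For these pairs the rows $p,\dots,i$ and the column $j$ of the submatrix of $N$ are zero. So the rank rises from $R_{i+1,q}(N)$ to $R_{i+1,q}(N)+1$, and (a) holds.

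\smallskip\noindent{\bf Case 2: $(j,c)\in\tau$ for some $c$.}
Call a point of $[j,c]$ \emph{bound} if it is the left end of an arc with right end $\le c$, or the right end of an arc with left end $>i$. The points $j$ and $c$ are bound.

Suppose that $j<p\le c+1$, that all points of $[j,p-1]$ are bound, and that $q\ge c$. Then $R_{j,q}(N)-R_{p,q}(N)$ is the number of left ends in $[j,p-1]$, and $R_{i+1,p-1}(N)$ is the number of right ends there. These numbers add up to $p-j$. Hence $N\in\cC_{p,q}$ means that
\begin{equation}\label{slack}
R_{p,q}(N)<r_{p,q}.
\end{equation}
This is impossible for $(p,q)=(c+1,c)$. So there is a first point $m$ of $[j,c]$ which is not bound. We have $j<m<c$, and (\ref{slack}) holds for $j<p\le m$ and $q\ge c$.

Put $g=1+\ep e_{m,j}$ and
$$N_\ep=gNg^{-1}=N+\ep e_{m,c}-\ep Ne_{m,j}.$$
The last term is zero unless $(a,m)\in\tau$ for some $a$. In that case $a\le i$ and $Ne_{m,j}=e_{a,j}$. Thus $N_\ep\in\cX_2$.

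If $q<m$, the only entry that can change in the columns $\le q$ is the one at $(a,j)$. Moreover the rows $\le i$ of $N$ are zero in these columns, since all right ends before $m$ are bound. So a rank that changes satisfies (a).

If $q\ge m$, then $R_{p,q}(N_\ep)=R_{p,q}(gN)$, and $gN=N+\ep e_{m,c}$. This rank differs from $R_{p,q}(N)$ only if $j<p\le m$ and $q\ge c$, and then by at most one. So (b) holds by (\ref{slack}). Finally $R_{m,c}$ does increase, because row $m$ and column $c$ of the corresponding submatrix of $N$ are zero.
\end{proof}

\subsection{}\label{3.4}
Call a non-empty closed set $\cM\subset\Mat_n$ \emph{admissible} if, for some $j$, it is $j$-stable and the first $j-1$ columns vanish on it. The set $\Mat_n$ is admissible, so the next statement contains Theorem \ref{3.1}(i).

\begin{prop}
For every admissible $\cM$ the ideal $\cI_r+\cI(\cM)$ is radical.
\end{prop}

\begin{proof}
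We use Noetherian induction on $\cM$. Put $\gi=\cI_r+\cI(\cM)$; this is a homogeneous ideal. The case $\cM=\{0\}$ is clear. Otherwise, increasing $j$, we may assume that $j$ is the first column which does not vanish on $\cM$.

For $p\le j$ the set $\{R_{p,q}\le r_{p,q}\}$ is $j$-stable and its ideal lies in $\cI_r$. By Proposition \ref{2.2}(ii), intersecting $\cM$ with it does not change $\gi$. So by induction we may assume that $R_{p,q}\le r_{p,q}$ on $\cM$ for all $p\le j$.

Let $i$ be the largest index such that $x=x_{i,j}$ does not vanish on $\cM$. Since $r_{j,j}=0$, we have $i<j$ and $\cM\subset L_{i,j}$. By Proposition \ref{2.2}(ii),
$$\gi+\langle x\rangle=\cI_r+\cI(\cM\cap L_{i-1,j}),$$
and this ideal is radical by induction.

Let $\cM^\circ$ be the union of the components of $\cM$ on which $x$ does not vanish. Then $x\,\cI(\cM^\circ)\subset\cI(\cM)$. The set $\cM'=\cM^\circ\cap\cC$ is admissible. Put
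$$\gj=\cI_r+\cI(\cM')=\cI_r+\cI(\cM^\circ)+\cI(\cC).$$
By Lemma \ref{3.2}, $x\gj\subset\gi\subset\gj$. By Lemma \ref{3.3}, applied to $\cM^\circ$, $x$ is not a zero divisor modulo $\sqrt\gj$.

Let $f\in\sqrt\gi$. As $\gi+\langle x\rangle$ is radical, $f=f_0+xg$ with $f_0\in\gi$. Then $xg\in\sqrt\gj$, so $g\in\sqrt\gj$. Hence
$$\sqrt\gi\subset\gi+x\sqrt\gj.$$
If $\cM'\ne\cM$, then $\gj$ is radical by induction, and the right side equals $\gi$. If $\cM'=\cM$, then $\gj=\gi$, and the graded Nakayama lemma gives $\sqrt\gi=\gi$.
\end{proof}

\subsection{}\label{3.5}
We now prove Theorem \ref{3.1}(ii). By \ref{2.1}, $\cV(\cI_\sigma)=\coprod_{\tau\le\sigma}\cB_\tau$. In view of part (i), it remains to show that this set is $\ov\cB_\sigma$. We use induction on the number of arcs of $\sigma$, the case of the identity being clear.

Take $r=R_\sigma$. Let $(i,j)$ be the arc of $\sigma$ with the smallest right end, and let $\cM$ be the closure of $\bP_jN_\sigma\bB$. By Proposition \ref{2.2}(i), $\cM$ contains $\cV(\cI_\sigma)$ and satisfies the hypotheses of Lemma \ref{3.3}. By Lemma \ref{3.2} we have $N_\sigma\in\cC$, so $\cM\subset\cC$. Hence every component of $\cV(\cI_\sigma)$ is $\ov\cB_\tau$ for some $\tau\le\sigma$ containing $(i,j)$.

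Delete the points $i,j$ from $\tau$ and $\sigma$. This gives involutions $\tau'\le\sigma'$ of the remaining $n-2$ points. By induction $N_{\tau'}$ lies in the closure of the orbit of $N_{\sigma'}$ under the upper-triangular group of these $n-2$ coordinates. That group lies in $\bB$ and fixes $e_{i,j}$. Therefore $N_\tau\in\ov\cB_\sigma$. \qed

\subsection{}\label{3.6}
The generators of $\cI_r$ have integer coefficients, and we obtain the following.

\begin{cor}
The ring $\Za[\gn]/\cI_r$ is a free abelian group. In particular the Hilbert function of $\ov\cB_\sigma$ does not depend on the characteristic.
\end{cor}

\begin{proof}
Let $A$ be this ring and $A_0$ its torsion ideal. Let $\ell$ be a prime. A point $bN_\tau b^{-1}$ of $A$ over $\ov{\mathbb F}_\ell$ factors through the torsion-free ring $\Za[\bB]$, so $A_0$ vanishes at it. As $A/\ell A$ is reduced, $A_0\subset\ell A$, whence $A_0=\ell A_0$. This holds for all $\ell$, and each graded piece of $A_0$ is finite. So $A_0=0$.
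\end{proof}

\section{\bf Quantization of orbital varieties of nilpotent order 2}

\subsection{}\label{4.1}
From now on $\Bbbk=\Co$, $n\ge2$ and $\sigma$ is planar. We work with $\gog=\mathfrak{gl}_n$. Highest weight modules for $\mathfrak{sl}_n$ are the same as those for $\gog$ up to twisting by a character of $\gog$. Let $E_{a,b}\in U(\gog)$ be the standard generators and let $E$ be the matrix $(E_{a,b})$. Under the trace form the symbol of $E_{a,b}$ is $x_{b,a}$, and $S(\gn^-)=\Co[\gn]$. We write $\alpha_{a,b}$ for the weight of $E_{a,b}$ and $\gb$ for the Lie algebra of $\bB$.

Let $M$ be a module generated by a highest weight vector $v$ of weight $\lam$, so that $E_{a,a}v=\lam_av$. Put $\cJ(M)=\gr\Ann_{U(\gn^-)}v$. The filtration $U_m(\gog)v=U_m(\gn^-)v$ of $M$ is $\gb$-stable, and $\gr M=\Co[\gn]/\cJ(M)$. In particular $\cJ(M)$ is $\bB$-stable. By Theorem \ref{3.1}, $M$ is a strong quantization of $\ov\cB_\sigma$ if and only if $\cJ(M)=\cI_\sigma$.

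\begin{theorem}
Let $\sigma\in\bS_n^2$ be planar.
\begin{itemize}
\item[(i)] If $\Gamma_\sigma$ is a path, then $\ov\cB_\sigma$ has a simple strong quantization.
\item[(ii)] If $\Gamma_\sigma$ has exactly one branch vertex $c$, then $\ov\cB_\sigma$ has a strong quantization, unique as an $\mathfrak{sl}_n$-module. With $w_q=d(c,\gamma_q)$, its highest weight is
\begin{equation}\label{weight}
\lam_q=\tfrac14\big(2q-1+w_{q-1}^2-w_q^2\big)\qquad(1\le q\le n).
\end{equation}
It is simple if and only if $c$ lies under no arc.
\item[(iii)] If $\Gamma_\sigma$ has two or more branch vertices, then $\ov\cB_\sigma$ has no strong quantization.
\end{itemize}
\end{theorem}

We derive the necessary conditions in \ref{4.2}--\ref{4.5} and construct the modules in \ref{4.6}--\ref{4.8}. Simplicity is decided in \ref{4.9}.

\subsection{}\label{4.2}
We first lift the generators of $\cI_r$ to $U(\gog)$. Quadratic identities for $E$ and lifts of minors are familiar from the annihilators of generalized Verma modules; see \cite{O}. For $2m\le q-p+1$ put
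$$D^m_{p,q}=\det(E_{a,b})_{q-m<a\le q,\ p\le b<p+m}.$$
The entries of this determinant commute. For $2m>q-p+1$ put $D^m_{p,q}=0$.

The elements $D^m_{1,n}$ and $(E^2-sE)_{n,1}$, for $s\in\Co$, are lowest weight vectors for the adjoint action. If such a vector $y$ kills $v$, then so does $({\rm ad}\,U(\gog))y=({\rm ad}\,U(\gb))y$. This space is ${\rm ad}\,\gog$-stable, so it kills all of $M$.

\begin{lemma}
\begin{itemize}
\item[(i)] $\cQ\subset\cJ(M)$ if and only if $(E^2-sE)_{n,1}v=0$ for some $s\in\Co$. In that case there is $t\in\Co$ such that all entries of $E^2-sE+t$ kill $M$.
\item[(ii)] Assume $\cQ\subset\cJ(M)$. Then the minors of order $m$ of $\pi_{p,q}(X)$ lie in $\cJ(M)$ if and only if $D^m_{p,q}v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\cQ\subset\cJ(M)$, then $(E^2)_{n,1}v\in U_1(\gn^-)v$. By its weight it is a multiple of $E_{n,1}v$. Conversely, if $(E^2-sE)_{n,1}v=0$, then the traceless part of $E^2-sE$ kills $M$ by the remark above. The trace is central and acts by a scalar. This gives $t$, and taking symbols gives $\cQ\subset\cJ(M)$.

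(ii) If the minors lie in $\cJ(M)$, then $D^m_{p,q}v\in U_{m-1}(\gn^-)v$. The weight of $D^m_{p,q}$ is not a sum of fewer than $m$ roots, so $D^m_{p,q}v=0$.

For the converse put $V=\Co^{q-p+1}$. The minors of order $m$ of a generic endomorphism of $V$ span $\bigwedge^mV\otimes\bigwedge^mV^*$. The sums $\sum_h[Ih|Jh]$ span the image of $\bigwedge^{m-1}V\otimes\bigwedge^{m-1}V^*$ under multiplication by the identity of $V$. This Lefschetz map has maximal rank. By Pieri's rule its cokernel is zero if $2m>\dim V$. Otherwise the cokernel is simple, with the symbol of $D^m_{p,q}$ as lowest weight vector. Restricted to $\gn$, the sums lie in $\cQ$ by Lemma \ref{2.3}(i). Since $\cJ(M)$ is $\bB$-stable, it contains all the minors.
\end{proof}

\subsection{}\label{4.3}
Suppose that $E^2-sE+t$ kills $M$. After twisting $M$ we may assume $s=n$; we then call $M$ \emph{normalized}. For $0\le q\le n$ define a polynomial $f_q$, and a number $w_q$ up to sign, by
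\begin{equation}\label{fq}
f_q(z)=z^2-qz+t-\sum_{l>q}\lam_l=\Big(z-\frac q2\Big)^2-\frac{w_q^2}4.
\end{equation}
As $\lam_q=f_q(0)-f_{q-1}(0)$, formula (\ref{weight}) holds with these $w_q$.

Let $0\le p<q\le n$ and $a,b\in[p+1,q]$. Then $E_{a,l}E_{l,b}v$ is zero for $l\le p$, and equals $(E_{a,b}-\delta_{a,b}\lam_l)v$ for $l>q$. Hence
\begin{equation}\label{sub}
f_q(\pi_{p+1,q}(E))\,v=0.
\end{equation}
In particular $f_q(\lam_q)=0$. Also $f_{q-1}(z)=f_q(z)+z-\lam_q$. So \emph{$\lam_q$ is a root of both $f_{q-1}$ and $f_q$, and the other root increases by one from $f_{q-1}$ to $f_q$.} Thus $w_q=\pm w_{q-1}\pm1$.

Now let $M$ be a normalized strong quantization of $\ov\cB_\sigma$. Let $\sigma'$ be the planar involution of $[p+1,q]$ formed by the arcs of $\sigma$ inside this interval. Let $M'$ be the module generated by $v$ over the corresponding subalgebra $\mathfrak{gl}_{q-p}$. Then \emph{$M'$ is a strong quantization of $\ov\cB_{\sigma'}$.} Indeed, $\cJ(M')\supset\cI_{\sigma'}$ by (\ref{sub}) and Lemma \ref{4.2}. On the other hand $\cJ(M')\subset\cJ(M)$, so $\cJ(M')$ vanishes at $N_{\sigma'}$, and hence on its orbit.

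\subsection{}\label{4.4}
The rank of $N_\sigma$ ties the quadratic relation to the trace of $E$.

\begin{lemma}
Let $M$ be a strong quantization of $\ov\cB_\sigma$, where $\sigma$ has $k$ arcs; here $n=1$ is allowed. Let $f(z)=z^2-sz+t$ be such that $f(E)$ kills $M$, and put $|\lam|=\sum_a\lam_a$. Then the roots $\xi,\eta$ of $f$ can be ordered so that
$$f(z)+nz-|\lam|=(z-\xi+k)(z-\eta+n-k).$$
\end{lemma}

\begin{proof}
Put $\cA=U(\gog)/\Ann M$ and $F=[k+1,n-k]$. For $a\le k$ write $\bar a=a+n-k$. The elements $E_{\bar a,b}$ with $a\le k$ and $b\le n-k$ span an abelian subalgebra $\ga$.

The ideal $\gr\Ann M$ is $\GL_n$-stable and vanishes at $N_\sigma$. So it vanishes on all square-zero matrices of rank $\le k$, in particular on the whole upper right block of size $(n-k)\times k$. Hence $S(\ga)$ embeds in $\cA$.

Now $\cA$ is a cyclic module over $S(\ga)\otimes U(\gog)^{\rm op}$. Apply generic freeness \cite[2.6.3]{D} to its graded module for the filtration by degree in the second factor. After inverting one non-zero element of $S(\ga)$, the left $S(\ga)$-module $\cA$ becomes free, and it stays non-zero. Thus $\Co_\chi\otimes_{S(\ga)}\cA\ne0$ for generic $\chi\in\ga^*$. The group $\GL_{n-k}\times\GL_k$ acts on $\cA$ by automorphisms preserving $\ga$, and it is transitive on the $\chi$ of rank $k$. So there is a right $\cA$-module containing a vector $\phi\ne0$ with
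$$\phi E_{\bar a,b}=\delta_{a,b}\,\phi\qquad(a\le k,\ b\le n-k).$$

For such $a,b$ the commutation relations give
$$\phi(E^2)_{\bar a,b}=\phi E_{a,b}+\sum_{l\le k}\delta_{l,b}\,\phi E_{\bar a,\bar l}+k\,\delta_{a,b}\,\phi,$$
and the left side equals $s\,\delta_{a,b}\,\phi$. Therefore
\begin{equation}\label{wh}
\phi E_{a,b}=0\quad(b\in F),\qquad\phi(E_{a,a}+E_{\bar a,\bar a})=(s-k)\phi.
\end{equation}

Let $b\ne b'$ lie in $F$. The minor of $E$ with rows $\bar1,\dots,\bar k,b$ and columns $1,\dots,k,b'$ is conjugate to $\pm D^{k+1}_{1,n}$, so it is zero in $\cA$ by \ref{4.2}. Applying it to $\phi$ gives $\phi E_{b,b'}=0$. Taking commutators gives $\phi E_{b,b}=\phi E_{b',b'}$. As $\tr E=|\lam|$ in $\cA$, there is a scalar $\mu$ with $\phi E_{b,b}=\mu\phi$ for all $b\in F$, and
\begin{equation}\label{trace}
|\lam|=k(s-k)+(n-2k)\mu.
\end{equation}

Let $b\in F$. For $l\notin F$ we have $\phi E_{l,b}=0$, so $\phi E_{b,l}E_{l,b}=\phi(E_{b,b}-E_{l,l})$. Using (\ref{wh}) we get
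$$0=\phi f(E)_{b,b}=\big(\mu^2+2k\mu-k(s-k)-s\mu+t\big)\phi=f(\mu+k)\phi.$$
So $\xi=\mu+k$ is a root of $f$. If $F$ is empty, then $\mu$ is arbitrary and we choose it so that this holds. As $s=\xi+\eta$, equation (\ref{trace}) becomes $|\lam|=(n-k)\xi+k\eta-k(n-k)$, which is the assertion.
\end{proof}

\subsection{}\label{4.5}
The next proposition proves part (iii) of Theorem \ref{4.1} and determines the weight in part (ii).

\begin{prop}
Let $M$ be a normalized strong quantization of $\ov\cB_\sigma$, and suppose that $\Gamma_\sigma$ is not a path. Then $\Gamma_\sigma$ has exactly one branch vertex $c$, and $w_q=\pm d(c,\gamma_q)$ for all $q$.
\end{prop}

\begin{proof}
Apply Lemma \ref{4.4} to the module $M'$ of \ref{4.3} and the polynomial $f_q$. The left side of its conclusion is $f_p$. Comparing the differences of the roots and using (\ref{dist}), we find that for suitable signs
\begin{equation}\label{signs}
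d(\gamma_p,\gamma_q)=\pm w_p\pm w_q\qquad(0\le p<q\le n).
\end{equation}

Choose a branch vertex $c$ lying under the largest possible number of arcs. List from left to right the edges bounding the region $c$. The list consists of the edge on its left, if any, then the arcs bounding it from below, then the edge on its right, if any. Only the first and the last of these can coincide. Since $c$ has degree $\ge3$, the first three members of the list are distinct, and the second is an arc $(i,j)$ bounding $c$ from below. Thus $\gamma_j=c$, $1<i<j<n$ and $(i-1,j+1)\notin\sigma$. By the choice of $c$, the arcs under $(i,j)$ are $(i+1,j-1),(i+2,j-2),\dots$.

Write $[i-1,j+1]=[h-m+1,h+m]$, where $m\ge2$, and consider $\sigma'$ and $M'$ for this interval. By Proposition \ref{2.2}(i), $\ov\cB_{\sigma'}$ is the hypersurface of singular matrices in the upper right $m\times m$ block. By Lemma \ref{4.2}(ii), $v$ is killed by the $E_{a,b}$ with $a\ne b$ in the same half of the interval, and by $D=D^m_{i-1,j+1}$. So $\lam$ is constant on each half, and $M'$ is a quotient of the generalized Verma module $S(\ga')v$, where $\ga'$ is spanned by the entries of $D$. Since $\cJ(M')=\cI_{\sigma'}$, the kernel is $S(\ga')Dv$.

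Hence $Dv$ is a singular vector of the generalized Verma module. Its weight is $\lam-\nu$ with $\nu=(1,\dots,1,-1,\dots,-1)$. The Casimir element gives $2(\lam+\rho,\nu)=(\nu,\nu)$, where $\rho$ is the half-sum of the positive roots. This reads $m(\lam_h-\lam_{h+1})+m^2=m$, so
$$\lam_{h+1}=\lam_h+m-1.$$
By \ref{4.3} these two distinct numbers are the roots of $f_h$. In each of the $m-1$ steps from $f_h$ to $f_j$, the root $\lam_{h+1}$ is kept and the other root increases by one. So $f_j$ has a double root, that is, $w_j=0$.

Now (\ref{signs}) gives $w_q=\pm d(c,\gamma_q)$ for all $q$. A second branch vertex, at distance $l\ge1$ from $c$, would have two neighbours at distance $l+1$ from $c$. For these (\ref{signs}) would give $2\in\{0,\pm2(l+1)\}$, which is false.
\end{proof}

\subsection{}\label{4.6}
For the construction we need a lower bound on associated varieties. Let $\bT$ be the diagonal torus and let $\bT_\sigma$ be the stabilizer of $N_\sigma$ in $\bT$. It is a torus, and a positive root $\alpha_{a,b}$ is trivial on it exactly when $(a,b)\in\sigma$. For a module $M$ of highest weight $\lam$ write
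$$\ch M=e^\lam P_M\Big/\prod_{a<b}(1-e^{-\alpha_{a,b}}).$$

\begin{lemma}
If $P_M$ does not vanish identically on $\bT_\sigma$, then $\cJ(M)\subset\cI_\sigma$.
\end{lemma}

\begin{proof}
Take a finite $\bT$-equivariant free resolution of $\Co[\gn]/\cJ(M)$. Then $P_M$ is the alternating sum of the characters of the generators. If $N_\sigma\notin\cV(\cJ(M))$, the fibre of the resolution at $N_\sigma$ is an exact complex of $\bT_\sigma$-modules, and $P_M$ vanishes on $\bT_\sigma$. So $\cJ(M)$ vanishes at $N_\sigma$, and hence on $\cB_\sigma$. Now apply Theorem \ref{3.1}.
\end{proof}

Strong quantization is sometimes defined by the equality $\ch M=e^\lam\ch\Co[\ov\cB_\sigma]$ alone (see \cite{BS}). The lemma shows that the two definitions agree here. Indeed, this equality makes $P_M$ restrict on $\bT_\sigma$ to $\prod(1-e^{-\alpha})$, where $\alpha$ runs over the weights of the normal space to $\cB_\sigma$ at $N_\sigma$. These weights are non-trivial, because the $\bT_\sigma$-fixed part of $\gn$ is tangent to the $\bT$-orbit of $N_\sigma$. So $\cJ(M)\subset\cI_\sigma$, and the characters force equality.

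\subsection{}\label{4.7}
A \emph{walk} is a sequence $w=(w_0,\dots,w_n)$ of complex numbers whose steps $\ep_q=w_q-w_{q-1}$ are $\pm1$. For $p<q$ let
$$k_{p,q}=\tfrac12\big(q-p-|w_q-w_p|\big)$$
be the number of steps of the less frequent sign among $\ep_{p+1},\dots,\ep_q$.

\begin{lemma}
For every walk $w$ there is a module $\Delta_w$ of highest weight {\rm(\ref{weight})} such that
\begin{itemize}
\item[(i)] $P_{\Delta_w}=\prod(1-e^{-\alpha_{a,b}})$, the product being over $a<b$ with $\ep_a=\ep_b$;
\item[(ii)] $(E^2-nE)_{n,1}v=0$, and $D^{k_{p,q}+1}_{p+1,q}v=0$ for all $0\le p<q\le n$.
\end{itemize}
If $w_0\notin\Za$, one can take $\Delta_w$ simple.
\end{lemma}

\begin{proof}
We use two standard facts about the simple module $L(\lam)$. Suppose that $\lam+\rho$ is positive on every positive coroot on which it is integral. Then $\ch L(\lam)$ is the alternating sum of Verma characters over the integral Weyl group \cite[Kap.~2]{Ja1}. Also, $\Ann L(\lam)$ is the unique maximal ideal with its central character \cite[Kap.~5]{Ja2}.

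First let $w_0\notin\Za$ and take $\Delta_w=L(\lam)$. Formula (\ref{weight}) gives $\lam_q=(q-\ep_qw_q)/2$. Along the steps of a given sign $\ep$, the numbers $\lam_q-q$ are successively
$$-\ep w_0/2-1,\quad-\ep w_0/2-2,\quad\dots.$$
So $\alpha_{a,b}$ is integral exactly when $\ep_a=\ep_b$, and both facts apply. The first, with the Weyl denominator formula, gives (i). The second shows that permuting the steps, with $w_0$ fixed, does not change $\Ann L(\lam)$.

Put $k=k_{0,n}$. By \ref{4.2}, to show that $(E^2-nE)_{n,1}$ and $D^{k+1}_{1,n}$ kill $v$ we may therefore assume that the first $k$ steps have one sign and the rest have the other. Then $\lam$ is constant on $[1,k]$ and on $[k+1,n]$, and $E_{a,b}v=0$ for $a\ne b$ in the same interval. If $k=0$, the module is one-dimensional and we are done. If $k>0$, then $\lam_1+\lam_n=\lam_k+\lam_{k+1}=k$, and
$$(E^2)_{n,1}v=(\lam_1+\lam_n+n-k)E_{n,1}v=nE_{n,1}v.$$
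Moreover every entry of the last column of $D^{k+1}_{1,n}$ kills $v$.

For an interval $[p+1,q]$, the $\mathfrak{gl}_{q-p}$-module generated by $v$ is simple, since its singular vectors are singular for $\gog$. Up to a twist its weight is that of the walk $(w_p,\dots,w_q)$. This gives the remaining relations in (ii).

For $w_0\in\Za$ we pass to a limit. Identify with $U(\gn^-)$ the Verma modules attached to the walks $(w_q+z)_q$, $z\in\Co$. The action of $\gog$ is then polynomial in $z$. For $z\notin\Za$ let $K_z$ be the maximal submodule. By (i), the dimension of each of its weight spaces does not depend on $z$. By compactness of Grassmannians and a diagonal argument, all these weight spaces converge along some sequence $z\to0$. The sum $K$ of the limits is a submodule for $z=0$, and it contains the vectors listed in (ii). Take $\Delta_w=U(\gn^-)/K$.
\end{proof}

\subsection{}\label{4.8}
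We prove existence and uniqueness in Theorem \ref{4.1}. Consider a walk in which $w_q$ depends only on the region $\gamma_q$. The two ends of an arc cross the same edge of $\Gamma_\sigma$ in opposite directions, so they carry opposite steps. By Lemmas \ref{4.7}(i) and \ref{4.6},
\begin{equation}\label{lower}
\cJ(\Delta_w)\subset\cI_\sigma.
\end{equation}
By (\ref{dist}), we have $k_{p,q}=(R_\sigma)_{p+1,q}$ whenever
\begin{equation}\label{iso}
|w_q-w_p|=d(\gamma_p,\gamma_q).
\end{equation}

Suppose that $\Gamma_\sigma$ is a path. Let $w_q$ be $\frac12$ plus the distance from $\gamma_q$ to a fixed end of the path. Then (\ref{iso}) holds for all $p<q$, so $\cJ(\Delta_w)\supset\cI_\sigma$ by Lemmas \ref{4.7}(ii) and \ref{4.2}. Together with (\ref{lower}) this proves part (i) of the theorem.

Now let $c$ be the only branch vertex. The components of $\Gamma_\sigma\setminus\{c\}$ are paths attached to $c$ at one end; we call them legs. Give each leg a sign and put $w_q=\pm d(c,\gamma_q)$, with the sign of the leg containing $\gamma_q$. All these walks have the same weight $\lam$, namely that of the theorem. Equality (\ref{iso}) fails only when $\gamma_p$ and $\gamma_q$ lie on different legs of the same sign.

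Call such a walk \emph{good} if it satisfies (\ref{iso}) for $(p,q)=(0,n)$. For each pair $p<q$ some good walk satisfies (\ref{iso}). Indeed, we only have to give opposite signs to at most two prescribed pairs of legs, and this is always possible.

Let $k$ be the number of arcs of $\sigma$. Let $Q$ be the quotient of the Verma module of weight $\lam$ by the submodule generated by $(E^2-nE)_{n,1}v$ and $D^{k+1}_{1,n}v$. For every good $w$, the module $\Delta_w$ is a quotient of $Q$. By Lemma \ref{4.2}, $\cJ(Q)$ contains the ideal generated by $\cQ$ and the minors of order $k+1$ of $X$. This ideal is radical by Theorem \ref{3.1}(i), and $\cI_\sigma$ is one of its minimal primes by \ref{2.4}.

For a subquotient $L$ of $Q$, let $e(L)$ be the length of the localization of $\gr L$ at $\cI_\sigma$, for any good filtration of $L$. This multiplicity is independent of the filtration and additive on exact sequences. We have just seen that $e(Q)\le1$. By (\ref{lower}), $e(\Delta_w)\ge1$ for good $w$. So both are equal to 1.

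Let $Q_0$ be the largest submodule of $Q$ with $e(Q_0)=0$, and put $M_\sigma=Q/Q_0$. Then $e(M_\sigma)=1$, so $\cJ(M_\sigma)\subset\cI_\sigma$. For good $w$ the kernel of $Q\to\Delta_w$ has multiplicity zero, so $M_\sigma$ is a quotient of $\Delta_w$. Thus $M_\sigma$ satisfies the relations of Lemma \ref{4.7}(ii) for all good walks at once. By Lemma \ref{4.2}, $\cJ(M_\sigma)\supset\cI_\sigma$. Hence $M_\sigma$ is a strong quantization.

By Proposition \ref{4.5} and Lemma \ref{4.2}, any normalized strong quantization $M$ is a quotient of $Q$. As $e(M)=1$, it maps onto $M_\sigma$. The two modules have the same character, so $M=M_\sigma$.

\subsection{}\label{4.9}
It remains to decide when $M_\sigma$ is simple.

Suppose that $c$ lies under no arc. Let $v'\in M_\sigma$ be a singular vector of weight $\lam-\nu$. Write $\nu=\sum_q\nu_q\alpha_{q,q+1}$ with $\nu_q\ge0$, and put $\nu_0=\nu_n=0$. The symbol of $v'$ is a non-zero $\bB$-eigenfunction on $\ov\cB_\sigma$, so it does not vanish at $N_\sigma$. Hence $\nu$ is trivial on $\bT_\sigma$, and so it is a linear combination of the $\alpha_{i,j}$ with $(i,j)\in\sigma$. Thus $\nu_q$ is the sum of the coefficients of the arcs above $\gamma_q$. It depends only on $\gamma_q$, and it is zero when $\gamma_q=c$.

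Apply \ref{4.3} to $U(\gog)v'$ with the same quadratic relation. By (\ref{fq}), the resulting numbers $w'_q$ satisfy
$$(w'_q)^2=d(c,\gamma_q)^2+4\nu_q.$$
So $|w'_q|$ is a function on $\Gamma_\sigma$ which vanishes at $c$. By \ref{4.3} it changes by at most one along each edge. Therefore $|w'_q|\le d(c,\gamma_q)$, which forces $\nu=0$. Hence $M_\sigma$ is simple.

Now suppose that $c$ lies under some arc. Replace each arc above $c$ by two rays, and call the resulting planar involution $\tau$. The region $c$ remains a branch vertex. Every other region is either unchanged or cut into two regions of no larger degree. So $c$ is the only branch vertex of $\Gamma_\tau$. By (\ref{dist}) the distances $d(c,\gamma_q)$ are unchanged, so $M_\tau$ and $M_\sigma$ have the same highest weight. If $M_\sigma$ were simple, it would be a quotient of $M_\tau$, and we would have $\cI_\tau\subset\cI_\sigma$. This is false, since $N_\sigma$ has larger rank than $N_\tau$. The proof of Theorem \ref{4.1} is complete. \qed

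\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\ref{1.1}&$\cX_2,\ N_\sigma,\ \cB_\sigma,\ R_{p,q},\ R_\sigma,\ \pi_{p,q},\ \cI_r,\ \cI_\sigma$&\ref{4.1}&$E,\ \alpha_{a,b},\ \cJ(M)$\\
\ref{2.2}&$S,\ \cI(\cM),\ \cV(\gi),\ \bP_j$, $j$-stable&\ref{4.2}&$D^m_{p,q}$\\
\ref{2.3}&$\cQ,\ [I|J]$&\ref{4.3}&$f_q,\ w_q$, normalized\\
\ref{2.4}&planar, $\Gamma_\sigma,\ \gamma_q,\ d$&\ref{4.6}&$\bT_\sigma,\ P_M$\\
\ref{3.2}&$L_{i,j},\ \cC_{p,q},\ \cC$&\ref{4.7}&walk, $k_{p,q},\ \Delta_w$\\
\ref{3.4}&admissible&\ref{4.8}&$M_\sigma$
\end{tabular}
\end{center}

\end{document}
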